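\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\Ack}{\mathcal{A}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\Query}{\mathrm{Query}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Optimal Non-Crossing LCE Queries over General Alphabets,\\ and the Cost of Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a general alphabet, letters can be accessed only through comparisons.
Crochemore et al.\ (SPIRE 2016) answered $q$ non-crossing longest common extension (LCE) queries on a string of length $n$ over such an alphabet on-line in $\Oh(q+n\alpha(n))$ time.
We give an optimal $\Oh(q+n)$-time algorithm, which uses only equality tests.
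Kosolobov (2016) suggested that the same bound might hold for arbitrary queries over an ordered alphabet.
We show that it does not: $n$ arbitrary on-line queries require $\Omega(n\alpha(n))$ time in the cell-probe model, even with Las Vegas randomization.
We also show that $\Oh(n\log^* n)$ time suffices for them, which improves the $\Oh(n\log\log n)$ bound of Gawrychowski et al.\ (CPM 2016).
\end{abstract}

\section{Introduction}
A \emph{longest common extension} (LCE) query asks how many initial letters two given suffixes of a string have in common.
If the letters can be sorted in linear time, then linear preprocessing gives constant query time.
Over a \emph{general ordered alphabet} sorting is too expensive, and the natural measure is the total time needed for $q$ queries given on-line.
Interest in this problem comes from the result of Bannai et al.~\cite{runs} that $\Oh(n)$ LCE queries suffice to find all runs (maximal repetitions) in a string of length $n$.

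Kosolobov~\cite{Kos} answered $n$ queries in $\Oh(n\log^{2/3}n)$ time, and in his conclusion he tentatively conjectured that $\Oh(q+n)$ time is possible for $q$ queries.
Gawrychowski et al.~\cite{GKRW} obtained $\Oh(q\log\log n+n\log^*n)$ time with only $\Oh(q+n)$ comparisons, so counting comparisons cannot refute the conjecture.
Crochemore et al.~\cite{CIK} observed that the queries needed for runs are \emph{non-crossing}, and they answered such queries in $\Oh(q+n\alpha(n))$ time.
Later, linear-time algorithms were found for the Lyndon array~\cite{Bille} and, by Ellert and Fischer~\cite{EF}, for runs.
These algorithms rely on properties of Lyndon words.
As Ellert and Fischer point out, their method does not handle arbitrary non-crossing queries.
To our knowledge, the bounds of~\cite{GKRW} and~\cite{CIK} have remained the best for the two query problems.

\paragraph{Our Results}
We prove three results on answering $q$ queries on-line.
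\begin{itemize}
\item Non-crossing queries can be answered deterministically in $\Oh(q+n)$ time, even if the alphabet is unordered (Theorem~\ref{thm:nc}). This is optimal.
\item For $q\ge n$, arbitrary queries over an ordered alphabet require $\Omega(q\,\alpha(q,n))$ time (Theorem~\ref{thm:lb}). This refutes the $\Oh(q+n)$ conjecture. It also shows that the non-crossing hypothesis cannot be dropped even from the weaker bound of~\cite{CIK}.
\item Arbitrary queries over an ordered alphabet can be answered deterministically in $\Oh((q+n)\log^*n)$ time (Theorem~\ref{thm:ub}).
\end{itemize}
We do not close the remaining gap between $\alpha(n)$ and $\log^* n$ for arbitrary queries.

The first algorithm keeps the block-pairs of~\cite{CIK} and replaces the subroutine for limited queries, which is the source of the factor $\alpha(n)$.
Section~\ref{sec:overview} outlines the data structure, Section~\ref{sec:impl} implements the new subroutine, and Section~\ref{sec:comp} gives the analysis.
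The lower bound is proved in Section~\ref{sec:lb}.
It adapts the rounds and epochs of the union-find lower bound of Fredman and Saks~\cite{FS} (see~\cite{KST} for Boolean queries) and uses a device of P\v{a}tra\c{s}cu and Thorup~\cite{PT}.
The new difficulty is that the algorithm can test letters for equality directly.
Section~\ref{sec:ub} contains the algorithm for arbitrary queries.

\section{Preliminaries}
\paragraph{Strings}
The input is a string $w=w[1]\cdots w[n]$, and $w[i,j]$ denotes $w[i]\cdots w[j]$.
Our algorithms run on a word RAM with $\Theta(\log n)$-bit words, and a comparison of two letters takes constant time.
Logarithms are binary, and $n$ is assumed to be sufficiently large.

\paragraph{LCE Queries}
$\LCE(i,j)$ is the length of the longest common prefix of the suffixes starting at $i$ and $j$.
A query with \emph{limit} $t$ asks for $\LCE_{\le t}(i,j)=\min(\LCE(i,j),t)$.
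Input queries with $i=j$ are trivial, and we ignore them.
We may therefore pad $w$ with $\Oh(n)$ copies of a new smallest letter without changing any answer.

\begin{lemma}[{\cite[Lemma 6.3]{GKRW}}]\label{lem:slow}
Queries with limits $t_1,\ldots,t_q\ge2$ can be answered on-line in total time $\Oh(n\log^*n+\sum_p\log t_p)$.
\end{lemma}

\paragraph{Ackermann Function and Union-Find}
Let $\Ack_0(x)=x+1$ and $\Ack_{k+1}(x)=\Ack_k^{(x+1)}(x)$, where $f^{(j)}$ is the $j$-fold iterate of $f$.
For $x\ge1$, the value $\Ack_k(x)$ is increasing in both arguments, and
\[
\Ack_2(x)=2^{x+1}(x+1)-1,\qquad \Ack_{k+1}(x)\ge\Ack_k(\Ack_k(x)),\qquad \Ack_k(x)\ge 2^kx.
\]
We put $\alpha(q,n)=\min\{k\ge1:\Ack_k(\ceil{q/n})\ge n\}$ and $\alpha(n)=\alpha(n,n)$.

\begin{lemma}[\cite{Tar}; see {\cite[Section 2.2]{GKRW}}]\label{lem:uf}
A sequence of $m$ union-find operations on $N$ elements can be executed in time that is both $\Oh(N+m\alpha(N))$ and $\Oh(m+N\log^*N)$.
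\end{lemma}

\paragraph{Non-Crossing Pairs}
Two pairs $(a,b)$ and $(a',b')$, with $a\le b$ and $a'\le b'$, \emph{cross} if $a<a'<b<b'$ or $a'<a<b'<b$.
A collection of pairs or queries is \emph{non-crossing} if no two of its members cross.

\begin{fact}[{\cite[Fact 1 and Corollary 1]{CIK}, using \cite{BF}}]\label{fct:nc}
A non-crossing set of pairs over $\{1,\ldots,N\}$ has fewer than $3N$ elements.
It can be stored, with associated data, so that lookups take $\Oh(1)$ time and on-line insertions take $\Oh(1)$ amortized time.
\end{fact}

\section{High-Level Description of the Data Structure}\label{sec:overview}
At \emph{level} $i$ the positions are divided into consecutive \emph{blocks} of length $2^i$.
A query $(a,b)$ with $a\le b$ belongs to the \emph{block-pair} $(\ceil{a/2^i},\ceil{b/2^i})$, and it is \emph{relevant} if $\LCE(a,b)\ge3\cdot2^i$.
We use the following result as a black box.

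\begin{lemma}[{\cite[Lemma 2]{CIK}}]\label{lem:bp}
The relevant queries belonging to one block-pair of level $i$ can be answered on-line in constant time each, with the help of at most four auxiliary LCE queries in total.
Each auxiliary query $(a,b)$ either is the query being processed or satisfies $a<b\le a+2^{i+1}$.
No letters are compared outside the auxiliary queries.
\end{lemma}

To process a query at level $i$, we compute $\LCE_{\le3\cdot2^i}(a,b)$.
If the query is not relevant, this is the answer.
Otherwise we apply Lemma~\ref{lem:bp} and send the auxiliary queries to level $i+1$.
In~\cite{CIK} the input queries enter at level $0$.
Here they enter at level $i_0=\lfloor\frac12\log\log n\rfloor$.
No query is relevant once $3\cdot 2^i>n$, so there are $\Oh(\log n)$ levels.

\begin{lemma}\label{lem:few}
If the input queries are non-crossing, then the block-pairs used at each level $i\ge i_0$ are non-crossing, and there are $\Oh(n/2^i)$ of them.
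Each level $i>i_0$ receives $\Oh(n/2^i)$ queries.
\end{lemma}
\begin{proof}
We argue as in~\cite{CIK}.
A non-decreasing map applied to all coordinates creates no crossing, which settles level $i_0$.
A block-pair used at level $i+1$ either is the image of one used at level $i$ under $x\mapsto\ceil{x/2}$, or has coordinates that differ by at most one.
Pairs of the second kind cross nothing, so the first claim follows by induction.
Fact~\ref{fct:nc} and Lemma~\ref{lem:bp} give the counts.
\end{proof}

It remains to answer the limited queries.
At each level above $i_0$, naive scanning would cost $\Oh(n)$.
Hence a logarithmic speed-up of scanning is enough, provided that its overhead is strictly linear.
The next section proves the following two lemmas.

\begin{lemma}\label{lem:first}
All the limited queries of level $i_0$ can be answered in $\Oh(q+n)$ time using equality tests.
\end{lemma}

\begin{lemma}\label{lem:scan}
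Let $M\ge16$ be an integer and let $\beta_M=M^{\ceil{\log M}+1}$.
Arbitrary limited queries, whose answers are $\ell_1,\ldots,\ell_q$, can be answered on-line using equality tests in total time
\[
\Oh\Big(n+q\beta_M+\frac{\log M+\alpha(n)}{M}\sum_{p}\ell_p\Big).
\]
\end{lemma}

\section{Implementation of Limited Queries}\label{sec:impl}
\subsection{Proof of Lemma~\ref{lem:first}}
Let $t=2^{i_0}\le\sqrt{\log n}$.
The limited queries of one block-pair involve only the two fragments of length $4t$ that start where its blocks start.
For each block-pair in use, we label the $8t$ letters of these fragments with numbers from $\{1,\ldots,8t\}$.
The labels are initially distinct, and equal labels always indicate equal letters.
A labelling takes $\Oh(t\log t)=o(\log n)$ bits.
Tables built in $o(n)$ time therefore let us find the first mismatch between two ranges of labels, or replace one label by another everywhere, in constant time.

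To answer a query, we find the first mismatch of labels within the limit $3t$.
If there is none, we return $3t$.
Otherwise we compare the two letters.
If they differ, we have the answer.
If they are equal, we identify their labels and repeat.
Each block-pair undergoes fewer than $8t$ identifications, and by Lemma~\ref{lem:few} there are $\Oh(n/t)$ block-pairs.
The total time is $\Oh(q+n)$. \qed

\subsection{Halving the Text}
We turn to Lemma~\ref{lem:scan}.
Let $D=\ceil{\log M}$ and $b_d=M^{D+1-d}$ for $0\le d\le D$.
We keep texts $W_0,\ldots,W_D$, where $W_0$ is the padded string $w$.
The other texts are initially empty and change only by appending letters, which are represented by positions of $w$.
Parts of $W_d$ that have been matched many times will be represented in $W_{d+1}$.

Fix $d<D$ and write $b=b_d$.
Divide $W_d$ into consecutive \emph{tiles} of length $b$; an incomplete last tile carries no data.
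The \emph{context} of a tile $P$ is the fragment of length $3b$ formed by $P$ and its two neighbours.
We write $P+\delta$ for the range of positions of $P$ shifted by $\delta$.
Each tile has:
\begin{itemize}
\item a list of at most $256$ distinct \emph{shifts} $\delta$ such that its context, shifted by $\delta$, is a fragment of $W_d$ with the same content;
\item possibly a \emph{description}, which is a factorization of the tile into at most $16$ \emph{pieces}, each given by an occurrence in $W_{d+1}$;
\item possibly the mark \emph{stored}, in which case it has a description with one piece.
\end{itemize}
When the list of an undescribed tile $P$ reaches $256$ shifts, we describe $P$ in $\Oh(b)$ time by the first applicable rule.
\begin{enumerate}
\item[(a)] \emph{Two shifts differ by $p\le b/16$.}
Then $P$ has two occurrences at distance $p$, so it has period $p$.
Append to $W_{d+1}$ the prefix of $P$ of length $p\ceil{b/(16p)}\in[b/16,b/8]$.
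The tile is a concatenation of at most $16$ prefixes of this string.
\item[(b)] \emph{For some shift $\delta$, all tiles meeting $P+\delta$ are stored.}
There are at most two such tiles, and they give a description of $P$ with at most two pieces.
\item[(c)] \emph{Otherwise}, append the context of $P$ to $W_{d+1}$.
For every shift $\delta$, each tile meeting $P+\delta$ lies in the shifted context, so it occurs in the appended string.
Give these tiles and $P$ one-piece descriptions, and mark them as stored.
\end{enumerate}

\begin{lemma}\label{lem:half}
At all times $|W_{d+1}|\le|W_d|/2$.
\end{lemma}
\begin{proof}
Rule (a) is applied at most once per tile, so it appends at most $|W_d|/8$ letters in total.
In rule (c), each of the $256$ ranges $P+\delta$ meets a tile that is not yet stored.
A fixed tile meets $P+\delta$ only for $\delta$ in an interval of $2b-1$ integers.
The shifts are more than $b/16$ apart, so at most $32$ of them lie in this interval.
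Thus at least $8$ tiles become stored while $3b$ letters are appended, and rule (c) contributes at most $3|W_d|/8$ letters.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scan}}
The procedure $\Match_d(x,y,L)$ returns the length $\ell$ of the longest common prefix of two fragments of $W_d$ of length $L$ that start at $x$ and $y$.
For $d<D$, with $b=b_d$ and $\delta=y-x$, it works as follows.
\begin{enumerate}
\item Compare the first $\min(b,L)$ letters naively. Return if this determines $\ell$.
\item Continue from left to right until a mismatch or the limit $L$ is reached. Let $P$ and $Q$ be the tiles containing the current positions in the first and the second fragment.
\begin{itemize}
\item If $P$ is undescribed, advance to its end. Do so in one step if $\delta$ is on its list, and by naive comparisons otherwise.
\item Otherwise, if $Q$ is undescribed, do the same with $Q$ and $-\delta$.
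\item Otherwise, advance to the nearer end of the two current pieces by one call to $\Match_{d+1}$.
\end{itemize}
\item Call a tile \emph{inner} on a given side if its context lies within the $\ell$ matched letters on that side.
For every inner tile that is still undescribed, add $\delta$ (first side) or $-\delta$ (second side) to its list unless it is already there.
Describe the tile if its list becomes full.
\end{enumerate}
Correctness follows from the meaning of shifts and descriptions.

If step 2 scans an inner tile naively, then step 3 extends the list of this tile or gives it its first description.
This happens $\Oh(1)$ times per tile.
All such scans, and all applications of rules (a)--(c), therefore take $\Oh(|W_d|)$ time.
By Lemma~\ref{lem:half}, this sums to $\Oh(n)$ over all $d$.

Apart from this, a call scans $\Oh(1)$ tiles at the ends of the match and makes $\Oh(1+\ell/b)$ constant-time steps.
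Its remaining cost, excluding subcalls, is thus $\Oh(b+\ell/b)$.
Because of step 1, it makes subcalls only if $\ell\ge b$.
So it makes $\Oh(\ell/b)$ subcalls, and their answers sum to at most $\ell$.

For $d=D$ we keep a union-find structure on the positions of $W_D$.
Positions in one set start equal fragments of length $M=b_D$.
The procedure $\Match_D$ advances in steps of $M$ letters.
If the two current positions are in one set, it skips the letters.
Otherwise it compares them naively and, if they all agree, unites the sets.
A final incomplete step is naive.
Since $|W_D|=\Oh(n/M)$, the comparisons that lead to unions cost $\Oh(n)$ in total.
By Lemma~\ref{lem:uf}, the remaining cost of a call is $\Oh(M+(1+\ell/M)\alpha(n))$.

Now consider a call to $\Match_0$ with answer $\ell$.
At every depth, the answers of the resulting calls sum to at most $\ell$.
Hence there are $\Oh(\ell/b_{d-1})$ calls at depth $d\ge1$, with a constant independent of $d$.
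Depth $0$ costs $\Oh(\beta_M+\ell/M)$.
A depth $0<d<D$ costs $\Oh(\ell b_d/b_{d-1}+\ell/b_d)=\Oh(\ell/M)$, and depth $D$ costs $\Oh(\ell\alpha(n)/M)$.
Summing over depths and queries gives the claim. \qed

\section{Complexity Analysis}\label{sec:comp}
\begin{theorem}\label{thm:nc}
Any $q$ non-crossing LCE queries on a string of length $n$ can be answered on-line in $\Oh(q+n)$ total time, deterministically and using only equality tests on letters.
\end{theorem}
\begin{proof}
By Fact~\ref{fct:nc} and Lemmas~\ref{lem:bp}--\ref{lem:first}, everything except the limited queries of levels $i>i_0$ takes $\Oh(q+n)$ time.
Such a level asks $\Oh(n/2^i)$ limited queries, and their answers sum to $\Oh(n)$.
We use two instances of Lemma~\ref{lem:scan}, with
\[
M_1=\ceil{(\log\log n)^3}\quad\text{and}\quad M_2=\ceil{\log^2n}.
\]
Let $i_1=\ceil{\log\beta_{M_2}}=\Oh((\log\log n)^2)$, and note that $\beta_{M_1}=2^{\Oh((\log\log\log n)^2)}=\Oh(2^{i_0})$.
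The first instance serves the levels $i_0<i\le i_1$ in time
\[
\Oh\Big(n+\frac{n}{2^{i_0}}\beta_{M_1}+\frac{\log M_1+\alpha(n)}{M_1}\,i_1n\Big)=\Oh(n).
\]
The second instance serves the levels $i>i_1$ in time
\[
\Oh\Big(n+\frac{n}{2^{i_1}}\beta_{M_2}+\frac{\log M_2+\alpha(n)}{M_2}\,n\log n\Big)=\Oh(n).\qedhere
\]
\end{proof}

The bound is optimal, since the single query $\LCE(1,2)$ on a unary string needs $n-1$ comparisons.
Combined with the reduction in~\cite[Section 6]{CIK}, the theorem also gives another proof of the known linear bounds for Lyndon trees and runs~\cite{Bille,EF}.

\section{A Lower Bound for Arbitrary Queries}\label{sec:lb}
We use the cell-probe model, with cells and addresses of at most $c\log n$ bits for a constant $c\ge1$.
The \emph{cost} is the number of cell probes plus the number of three-way letter comparisons, and it is at least one per query.
Only the memory is retained between queries.
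A Las Vegas algorithm is a distribution over deterministic algorithms that are correct on all strings.

Suppose that such an algorithm has expected total cost at most $T=qt$, including preprocessing, on every string of length $n$ and every sequence of at most $q$ queries, where $q\ge n$.
We may assume that $t$ is an integer exceeding a large constant that depends on $c$.
We will show that $\alpha(q,n)\le4t+5$.

\subsection{The Hard Input}
Set
\[
u=\ceil{q/n},\quad \ell=20t,\quad J=2t+1,\quad \varepsilon=\frac1{10^4c},\quad L=\ceil{\frac{2\ell tu}{\varepsilon}},\quad R=\Ack_{2J}(L),\quad G=2^R.
\]
Suppose for a contradiction that $\alpha(q,n)>2J+3=4t+5$.
As $t$ is large, $L\le2^{2J}u\le\Ack_{2J}(u)$, and so $R\le\Ack_{2J+1}(u)$.
Therefore
\[
2^{G^8}\le\Ack_2^{(3)}(R)\le\Ack_{2J+1}^{(4)}(u)\le\Ack_{2J+3}(u)<n.
\]
In particular, $n$ is as large as we wish.
Let $m$ be the largest multiple of $G$ with $m\ell\le n$. Then
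\begin{equation}\label{eq:par}
\ell\le L\le G\le(\log n)^{1/8},\qquad m\ge n/(2\ell),\qquad T\le\varepsilon Lm\le Gm.
\end{equation}

The string consists of $m$ \emph{segments} of length $\ell$, followed by filler letters $(0,0)$.
List the segments in a hidden, uniformly random order.
For $0\le r\le R$, cut this list into consecutive \emph{$r$-groups} of $2^r$ segments.
Each $R$-group $X$ independently receives a uniform value $v(X)\in\{1,\ldots,C\}$, where $C=2^{\lceil\sqrt{\log n}\rceil}$.
The letter at \emph{offset} $k\in\{1,\ldots,\ell\}$ in each segment of $X$ is $(k,v(X))$.
Letters are ordered lexicographically.

For segments $x$ and $y$, the query $(x,y)$ is the LCE query on their starting positions.
A random \emph{$r$-query} has a uniform $x$, and a $y$ that is uniform in the $r$-group of $x$ outside its $(r-1)$-group.
Its answer is at least $\ell$.

We ask queries in rounds $r=1,\ldots,R$.
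In round $r$ we ask independent $r$-queries for as long as the next one has expected cost greater than $t$.
This expectation is unconditional: it is taken over the string, all the queries, and the algorithm's coins.
So the length of each round is a fixed number.
Fewer than $q$ queries are asked in total, as otherwise the first $q$ of them would have expected cost greater than $T$.

\subsection{Epochs}
Let $E_s$ be the expected cost of round $s$, with $E_s=0$ for $s>R$.
Then $\sum_sE_s\le T$.

\begin{lemma}\label{lem:epochs}
For all $j\ge1$ and $r\ge L$ there are integers $r=r_1<\cdots<r_{j+1}\le\Ack_{2j}(r)$ such that
\[
\sum_{r_{h+1}<s\le r_{j+1}}E_s\le\varepsilon m/2^{r_h}\qquad\text{for }h=1,\ldots,j.
\]
\end{lemma}
\begin{proof}
For $j=1$ take $r_2=r+1$.
For the step from $j$ to $j+1$, let $y=\Ack_2(r)$ and $z_k=\Ack_{2j}^{(k)}(y)$ for $0\le k\le y+1$.
Then $z_0>r$ and $z_{y+1}=\Ack_{2j+1}(y)\le\Ack_{2j+2}(r)$.
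There are $y+1\ge L2^r$ disjoint intervals $(z_k,z_{k+1}]$.
By~\eqref{eq:par}, the rounds in one of them have expected total cost at most $\varepsilon m/2^r$.
Apply the inductive hypothesis to this $z_k$, and put $r$ in front of the resulting sequence.
\end{proof}

Apply the lemma with $j=J$ and $r=L$.
The \emph{history} consists of the preprocessing and the rounds up to $r_{J+1}\le R$.
\emph{Epoch} $j$ consists of the rounds in $(r_j,r_{j+1}]$.
Let $S_j$ be the set of cells whose last write in the history took place in epoch $j$.
The \emph{test} is one further random $r_{J+1}$-query, asked right after the history.
By the definition of the rounds, its expected cost is at most $t$.

\subsection{Isolated Groups}
An $R$-group is \emph{isolated} if no comparison in the history found one of its letters equal to a letter of another $R$-group.

\begin{lemma}\label{lem:iso}
The probability that the history costs at most $20T$ and more than $m/40$ segments lie in non-isolated $R$-groups is $o(1)$.
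\end{lemma}
\begin{proof}
Fix the hidden order, the queries, and the coins.
The history is then a ternary decision tree on the values $v(X)$, with at most $3^{20T}$ leaves of cost at most $20T$.
At a leaf with more than $m/(40G)$ non-isolated groups, the discovered equalities between groups contain a forest with at least $m/(80G)$ edges.
Such a leaf is reached with probability at most $C^{-m/(80G)}$.
Since $\log C\ge\sqrt{\log n}\ge G^4$ and $T\le Gm$, we have $3^{20T}C^{-m/(80G)}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $x$ lie in an isolated $R$-group $X$.
If the query $(x,y)$, asked right after the history, costs less than $\ell$ and returns at least $\ell$, then $y\in X$.
\end{lemma}
\begin{proof}
There is an offset $k$ such that the query never compares two letters that both have offset $k$.
In all segments of $X$, replace the letter $(k,v(X))$ by $(k,v(X)+\frac12)$.
This can change the outcome of a comparison only if it compares two equal letters of offset $k$, exactly one of which belongs to $X$.
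Neither the history nor the query makes such a comparison.
So on the modified string the same sequence of queries is executed identically, and the last answer is again at least $\ell$.
If $y\notin X$, this answer is wrong.
\end{proof}

\subsection{Probes into One Epoch}
\begin{lemma}\label{lem:probe}
For each $j\le J$, the test probes a cell of $S_j$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Suppose not.
Let $N=m/2^{r_j}\ge m/G$ be the number of $r_j$-groups.
Call the history \emph{typical} if it costs at most $20T$, its part after epoch $j$ costs at most $20\varepsilon N$, and at most $m/40$ segments lie in non-isolated $R$-groups.
By Markov's inequality and Lemmas~\ref{lem:epochs} and~\ref{lem:iso}, this fails with probability at most $1/10+o(1)$.

Call a segment $x$ \emph{lucky} if its $R$-group is isolated and it has a \emph{witness}.
A witness is a segment $y$ in the same $R$-group, but in a different $r_j$-group, such that the query $(x,y)$, asked right after the history, costs less than $\ell$ and probes no cell of $S_j$.
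The test costs at least $\ell$ with probability at most $1/20$, and its first segment is uniform and independent of the history.
Hence, with probability at least $\frac12-\frac1{10}-\frac1{20}-\frac1{40}-o(1)\ge\frac3{10}$, the history is typical and this segment is lucky.
It follows that the event
\[
\mathcal E:\quad\text{the history is typical and at least $m/5$ segments are lucky}
\]
has probability at least $1/10$.
We will show that $\Pr[\mathcal E]=o(1)$.

Condition on the coins, on the $r$-groups for all $r\le r_j$, and on the queries of the rounds up to $r_j$.
We do not condition on the string.
The partition of the $N$ groups into $R$-groups is then still uniformly random.

\emph{Sketches.}
As in~\cite{PT}, we separate written cells from probed cells.
Let $s=21Gm$.
There is a family $\mathcal F$ of $\Oh(2^ss\log n)$ sets of addresses with the following property: for any disjoint $S,S'$ with $|S|+|S'|\le s$, some $F\in\mathcal F$ contains $S$ and avoids $S'$.
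Indeed, a random set works for a given pair with probability at least $2^{-s}$, and there are at most $(2n^c+1)^s$ pairs.

A \emph{sketch} consists of a value from $\{1,\ldots,C\}$ for each segment, a list of at most $20\varepsilon N$ addresses with contents, and a set $F\in\mathcal F$.
By~\eqref{eq:par}, the logarithm of the number of sketches is at most
\[
\Oh(m\sqrt{\log n})+41c\varepsilon N\log n+\Oh(Gm)\le\tfrac1{100}N\log n.
\]

A sketch $Z$ defines a graph $H_Z$ as follows.
Run the algorithm up to the end of round $r_j$ on the string given by $Z$, and then overwrite the listed cells.
Starting from this memory, simulate each query $(x,y)$ separately, aborting if it probes $F$ or its cost reaches $\ell$.
Say that $x$ \emph{accepts} $y$ if the simulation returns at least $\ell$.
The vertices of $H_Z$ are the $r_j$-groups.
For each $x$ that accepts at most $G$ segments, join its group to the other groups containing a segment accepted by $x$.
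Thus $H_Z$ has at most $mG\le NG^2$ edges.

\emph{The true sketch.}
Suppose that $\mathcal E$ holds.
Choose one witness for each lucky segment, and let $S'$ be the set of cells probed by the corresponding queries.
Then $S_j\cap S'=\emptyset$ and $|S_j|+|S'|\le20T+m\ell\le s$.
Let $Z$ consist of the true values, the cells written after epoch $j$ with their final contents, and a set $F\in\mathcal F$ that contains $S_j$ and avoids $S'$.

The simulated memory agrees with the true memory outside $S_j$.
So every simulation that is not aborted is a true execution.
Each lucky segment accepts its witness, and by Lemma~\ref{lem:sound} it accepts at most $G$ segments.
Hence at least $N/5$ vertices of $H_Z$ are incident to an edge whose ends lie in a common $R$-group.
These edges contain a forest with $k=\ceil{N/10}$ edges.

\emph{Union bound.}
For a fixed $Z$, the graph $H_Z$ contains at most $\binom{NG^2}{k}\le(30G^2)^k$ forests with $k$ edges.
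Fix one of them.
Reveal the places of its at most $2k\le N/2$ vertices in the hidden order, with parents before children.
Each child falls into the $R$-group of its parent with conditional probability at most $2G/N$.
Since $N\ge n/(2G^2)$, we obtain
\[
\Pr[\mathcal E]\le2^{N\log n/100}\,(60G^3/N)^k\le2^{N\log n/100-N\log n/20}=o(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lb}
Let $q\ge n$.
Every deterministic or Las Vegas algorithm that answers $q$ LCE queries on-line on strings of length $n$ over a general ordered alphabet has worst-case expected cost $\Omega(q\,\alpha(q,n))$.
\end{theorem}
\begin{proof}
The sets $S_1,\ldots,S_J$ are disjoint.
By Lemma~\ref{lem:probe}, the expected cost of the test is at least $J/2>t$, which is a contradiction.
Hence $\alpha(q,n)\le4t+5$.
\end{proof}

For $q=n$ the bound is $\Omega(n\alpha(n))$.
For $q=n\alpha(n)$ we have $\alpha(q,n)\ge\alpha(n)-\Oh(1)$, because $\Ack_k(\alpha(n))\le\Ack_{k+1}(1)$ whenever $2^k\ge\alpha(n)$.
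The bound is then $\Omega(n\alpha(n)^2)$, so $\Oh(q+n\alpha(n))$ time is also impossible for arbitrary queries.

\section{Answering Arbitrary Queries}\label{sec:ub}
In this section the alphabet is ordered.
A \emph{slow query} is a query answered by Lemma~\ref{lem:slow}.
We pay the term $\Oh(n\log^*n)$ once, and charge $\Oh(\log t)$ for each slow query with limit $t$.
One further comparison gives the lexicographic order of the two fragments of length $t$.

The idea is as follows.
If a fragment has few known occurrences, we can afford to keep them sorted.
Fragments with many known occurrences are few, so we can afford much more time for each of them.

\subsection{Pools of Windows}
We start with a simple form of a known tool; compare~\cite{FG}.

\begin{lemma}\label{lem:sorted}
A multiset of at most $K=\Oh(n)$ positions can be maintained under insertions, in $\Oh(\log^2K\log t)$ amortized time each, so that $\LCE_{\le t}$ of two members is available in $\Oh(1)$ time.
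\end{lemma}
\begin{proof}
Keep the members in a search tree ordered by their first $t$ letters, with ties broken by insertion time.
Balance it by partial rebuilding~\cite{GR}.
The depth is $\Oh(\log K)$, and $\Oh(\log K)$ nodes are rebuilt per insertion in the amortized sense.
Each node stores its path from the root as a bit string, and its $\LCE_{\le t}$ with each ancestor, including itself.
This takes $\Oh(\log K)$ slow queries per new or rebuilt node.
Given $x$ and $y$, the bit strings yield the depth of their lowest common ancestor $z$ in constant time.
As $z$ lies between them in the order, the answer is $\min(\LCE_{\le t}(x,z),\LCE_{\le t}(y,z))$.
\end{proof}

A \emph{window} $(x,\lambda)$ is the fragment of length $\lambda$ starting at $x$.
A \emph{$(t,K)$-pool} partitions a collection of windows of length at most $t$ into \emph{classes} of equal strings.
Each window starts in its own class and keeps a pointer to its current class.
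A class and its windows are \emph{light} if the class has fewer than $K$ windows, and \emph{heavy} otherwise.
The starting positions of a light class are kept as in Lemma~\ref{lem:sorted}.
A heavy class has a fixed \emph{representative} window.

The operation \emph{Join} merges the distinct classes of two equal windows, at least one of which is light.
It moves the windows of the smaller class into the larger one, and chooses a representative if the class has just become heavy.
Every window is moved $\Oh(\log K)$ times, and two heavy classes are never merged.
This gives the following.

\begin{fact}\label{fct:pool}
A $(t,K)$-pool of $N$ windows creates at most $N/K$ representatives.
Its total time is $\Oh(N\log^3K\log t)$, even if each Join is accompanied by a slow query with limit $t$.
\end{fact}

\begin{lemma}\label{lem:dict}
Let $t$ exceed a sufficiently large constant.
For a multiset of at most $N=\Oh(n)$ positions arriving on-line, $q$ queries $\LCE_{\le t}$ on members can be answered in $\Oh(Nt^5+q\log^*n)$ total time.
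\end{lemma}
\begin{proof}
Let $K_1=2^t$ and $K_{j+1}=\lfloor2^{K_j^{1/4}}\rfloor$.
The members of \emph{stage} $1$ are the given positions.
Stage $j$ has a $(t,K_j)$-pool containing the windows $(x,1),\ldots,(x,t)$ for each of its members $x$.
The starting positions of its representatives are the members of stage $j+1$.

By induction, stage $j+1$ has at most $Nt/K_j\le N$ members.
The first pool costs $\Oh(Nt^4\log t)$.
Pool $j+1$ costs $\Oh(Nt^2\log t/K_j^{1/4})$, and these costs sum to $\Oh(N)$.
There are $\Oh(\log^*n)$ stages, since no class becomes heavy once $K_j>N$.
(We may cap $K_j$ at $N+1$.)

For each member $x$ of a stage, we maintain the largest $h(x)\le t$ such that $(x,1),\ldots,(x,h(x))$ are all heavy.
This takes $\Oh(t)$ time per member.
To answer a query $(x,y)$ at stage $j$, let $d=\min(h(x),h(y))$.
\begin{enumerate}
\item If $d<t$ and the windows $(x,d+1)$ and $(y,d+1)$ are in one class, then this class is light and gives the answer.
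\item Otherwise compute $z=\LCE_{\le d}(x,y)$. For $d>0$ this takes one query at stage $j+1$, on the representatives of $(x,d)$ and $(y,d)$.
If $z<d$, or $d=t$, or $w[x+d]\ne w[y+d]$, return $z$.
\item Otherwise Join $(x,d+1)$ and $(y,d+1)$, and answer by a slow query.
\end{enumerate}
Apart from the costs covered by Fact~\ref{fct:pool}, a query takes constant time per stage.
\end{proof}

\subsection{Levels}
As in~\cite{Kos,GKRW}, we sample positions using difference covers.
Let $s_0=1$, and let $s_1$ be a sufficiently large constant power of two.
For $k\ge1$, let $s_{k+1}$ be the largest power of two not exceeding
\[
\min\big(2^{s_k^{1/40}},\,s_k\sqrt{\log n}\big).
\]
Stop at the first $\kappa$ with $s_\kappa\ge\log^{16}n$.
The second term is the minimum in only $\Oh(1)$ steps, so $\kappa=\Oh(\log^*n)$.

Let $\rho_k=s_{k+1}/s_k$.
There is a set $\Delta_k$ of $\Oh(\sqrt{\rho_k})$ residues modulo $\rho_k$ such that every residue is a difference of two of them~\cite{Mae}.
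As $\rho_k$ is large, $|\Delta_k|\le\rho_k^{3/4}$.
Let $V_0$ be the set of all positions, and let
\[
V_{k+1}=\{x\in V_k:\lfloor x/s_k\rfloor\bmod\rho_k\in\Delta_k\}.
\]
The set $V_k$ has period $s_k$ and density at most $s_k^{-1/4}$.
For $x,y\in V_k$, a table of size $\rho_k$ gives in constant time an $h\in[0,\rho_k)$ such that $x+hs_k$ and $y+hs_k$ both lie in $V_{k+1}$.

For $k<\kappa$, the procedure $\Query_k(x,y)$ returns $\LCE_{\le s_{k+1}}(x,y)$ for distinct $x,y\in V_k$ with $x,y\le n+1$.
For $k=0$ it compares letters naively.

Fix $1\le k<\kappa$, and write $s=s_k$ and $t=s_{k+1}$.
The windows of level $k$ are all $(x,s2^i)$ with $x\in V_k$, $x\le2n$, $i\ge 0$, and $s2^i\le t$.
There are $N_k=\Oh(ns^{-1/4}\log t)$ of them.
We keep them in a $(t,t^5)$-pool, and we insert the starting positions of its representatives into the structure of Lemma~\ref{lem:dict}.
Excluding the term $\Oh(\log^*n)$ per query in that lemma, level $k$ costs
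\[
\Oh(N_k\log^4t)=\Oh(ns_k^{-1/8}),
\]
which sums to $\Oh(n)$ over all levels.
Independently of the pool, the windows are elements of a union-find structure, in which only equal windows are united.

The procedure $\Query_k(x,y)$ works as follows.
\begin{enumerate}
\item Consider the light windows $(x+o,\lambda)$ and $(y+o,\lambda)$ such that $o\ge0$, $s\mid o$, and $o+\lambda\le t$.
Find one that minimizes $e=o+\lambda$.
If there is none, put $e=t+s$.
Let $g=e-s$.
\item Form a list of at most three pairs $(o,\lambda)$.
If $g>0$, it starts with $(0,\lambda_0)$ and $(g-\lambda_0,\lambda_0)$, where $\lambda_0$ is the largest number $s2^i\le g$.
The windows of these two pairs are heavy on both sides, by the choice of $e$.
If $g<t$, the list ends with $(g,s)$.
\item Find the first pair on the list such that $(x+o,\lambda)$ and $(y+o,\lambda)$ are in different union-find sets.
If there is one, compute $z=\LCE_{\le\lambda}(x+o,y+o)$.
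For the first two pairs, apply Lemma~\ref{lem:dict} to the representatives.
For the pair $(g,s)$, call $\Query_{k-1}$.
If $z<\lambda$, return $o+z$.
Otherwise unite the two sets and answer by a slow query.
\item If there is no such pair, then the first $\min(e,t)$ letters agree.
If $g=t$, return $t$.
Otherwise the window from step 1, at offset $o$, equals its counterpart on the other side.
If the two are in one class, this light class gives the answer $\min(t,o+\LCE_{\le t}(x+o,y+o))$.
If they are not, Join them and answer by a slow query.
\end{enumerate}
The procedure is correct because, when a pair $(o,\lambda)$ is examined, the earlier pairs cover the first $o$ letters.

Step 1 takes constant time.
For each residue of $V_k$ modulo $s$, we store one bit per window, in order of starting position, indicating whether the window is light.
On each side, the relevant bits lie in a contiguous range of $\Oh(\rho_k\log\rho_k)=o(\log n)$ bits, so a table lookup suffices.

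\begin{theorem}\label{thm:ub}
Any $q$ LCE queries on a string of length $n$ over a general ordered alphabet can be answered on-line, deterministically, in $\Oh((q+n)\log^*n)$ total time.
\end{theorem}
\begin{proof}
Insert the $\Oh(n/\log^4n)$ positions of $V_\kappa$ up to $2n$ into the structure of Lemma~\ref{lem:sorted} with limit $n$.
This takes $\Oh(n)$ time.
Given a query, call $\Query_k$ for $k=0,1,\ldots,\kappa-1$.
If a call returns less than $s_{k+1}$, the answer has been found.
Otherwise advance both positions into $V_{k+1}$ by fewer than $s_{k+1}$ letters, which are known to match.
After the last level, use the structure for $V_\kappa$.

Slow queries in step 3 are charged to the fewer than $N_k$ unions of level $k$.
They cost $\Oh(\sum_kN_k\log s_{k+1})=\Oh(n)$ in total.
Joins and their slow queries are covered by Fact~\ref{fct:pool}.

Apart from these costs, a call from the main loop takes $\Oh(1)$ steps if it makes no subcall.
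Otherwise it starts a single chain of fewer than $\kappa$ nested calls, with at most one query to Lemma~\ref{lem:dict}, and takes $\Oh(\log^*n)$ steps.
A call of the latter kind either finds a mismatch, which ends the input query, or performs a union.
Hence there are $\Oh(q+\sum_kN_k)=\Oh(q+n)$ such calls.
Altogether there are $\Oh((q+n)\log^*n)$ steps, including the union-find operations on $\Oh(n)$ elements.
The second bound of Lemma~\ref{lem:uf} completes the proof.
\end{proof}

\end{document}
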